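# Quantum immanants in the universal enveloping algebras of the symplectic and orthogonal Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every partition $\nu$ we construct a central element of the universal enveloping algebra of the symplectic Lie algebra, and also of the orthogonal Lie algebra. It is the trace of a Young idempotent multiplied by explicit linear factors, and its eigenvalue is a sum over the semistandard tableaux of shape $\nu$. Itoh's column-permanents are the one-row symplectic case, and Wachi's column-determinants are the one-column orthogonal case. A subfamily containing their members of even degree is a linear basis of the invariants. The model for the construction is Okounkov's quantum immanant for the general linear Lie algebra.

## Introduction

This paper attaches to an arbitrary partition $\nu$ a central element $\mathbb D_\nu(u)$ of $U(\mathfrak{sp}_N)$, and likewise of $U(\mathfrak o_N)$.

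Itoh [I2] found central elements of $U(\mathfrak{sp}_N)$ with two expressions. One is a sum of column-permanents and displays the eigenvalue. The other is a symmetrized permanent and displays the centrality. Wachi [W] had found the corresponding determinants for $\mathfrak o_N$. For $\mathfrak{gl}_N$, the permanent and the determinant are the two extreme members of the family of quantum immanants [O], [N1]. Itoh [I3] proposed looking for analogues of the quantum immanants for $\mathfrak{sp}_N$ and $\mathfrak o_N$ that contain his and Wachi's elements. The construction of bases of quantum immanant type is also recorded as an open problem in [IMR]. We give such a construction.

We now state the result. Let $\mathfrak g=\mathfrak{sp}_N$ or $\mathfrak o_N$ with $N\ge2$, and let $G=Sp_N$ or $O_N$. Put $n=[N/2]$, $i'=N+1-i$, and
$$\kappa=1\ \text{ for }\mathfrak{sp}_N,\qquad \kappa=-1\ \text{ for }\mathfrak o_N .$$
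Put $\varepsilon_i=-1$ if $\mathfrak g=\mathfrak{sp}_N$ and $i>n$, and $\varepsilon_i=1$ otherwise. Thus $\varepsilon_i\varepsilon_{i'}=-\kappa$. We use the split realization, spanned by the entries of the matrix $F=(F_{ij})$, where
$$F_{ij}=E_{ij}-\varepsilon_i\varepsilon_jE_{j'i'} .$$
A highest weight vector of weight $\lambda=(\lambda_1,\dots,\lambda_n)$ is killed by the $F_{ij}$ with $i<j$, and $F_{ii}$ acts on it by $\lambda_i$ for $i\le n$. We put
$$\tilde\lambda=(\lambda_1+\tfrac\kappa2,\dots,\lambda_n+\tfrac\kappa2,\ [0],\ -\lambda_n-\tfrac\kappa2,\dots,-\lambda_1-\tfrac\kappa2)\in\mathbb C^N,$$
where the entry $[0]$ is present only for odd $N$.

Let $V=\mathbb C^N$, with matrix units $e_{ij}$, and let $Q=\sum_{i,j}\varepsilon_i\varepsilon_j\,e_{ij}\otimes e_{i'j'}$. Subscripts on $F$ and $Q$ in the following formulas indicate factors of $V^{\otimes k}$. For variables $x=(x_1,\dots,x_k)$, put
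$$S_p=F_p+x_p-\tfrac\kappa2,\qquad L_{pq}=x_p+x_q+Q_{pq},\qquad K_{pq}=x_p+x_q-Q_{pq},$$
$$\mathbf S(x)=S_1\,(L_{12}S_2)\,(L_{13}L_{23}S_3)\cdots(L_{1k}\cdots L_{k-1,k}S_k),$$
$$\mathbf K(x)=(K_{k-1,k}\cdots K_{1k})\cdots(K_{23}K_{13})\,K_{12},$$
$$\mathbf F(x)=\gamma(x)\,\mathbf K(x)\,\mathbf S(x),\qquad 
\gamma(x)=\prod_{p}\frac{x_p}{x_p-\kappa/2}\ \prod_{p<q}\frac1{(x_p+x_q)^2-1}.$$

**Theorem A.** *Let $\nu$ be a partition of $k$, and let $T$ be a standard tableau of shape $\nu$. Then*
$$\mathbb D_\nu(u)=\operatorname{tr}\,Y_T\,\mathbf F(u+c_1,\dots,u+c_k)$$
*is independent of $T$ and is a polynomial in $u$ with coefficients in $U(\mathfrak g)^G$. In particular it is central. On a module of highest weight $\lambda$ it acts by the scalar*
$$\sum_{\mathcal T}\ \prod_{b\in\nu}\bigl(u+c(b)+\tilde\lambda_{\mathcal T(b)}\bigr).$$

Here $Y_T\in\mathbb C[\mathfrak S_k]$ is the Young idempotent of $T$. The content of the box $b=(i,j)$ is $c(b)=j-i$, and $c_p$ is the content of the box of $T$ containing $p$. The sum runs over the semistandard tableaux $\mathcal T$ of shape $\nu$ with entries in $\{1,\dots,N\}$.

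There is also a second expression, built from column-permanents or column-determinants. Let $D_k(v)$ be Itoh's element and $C_k(v)$ Wachi's element; both are recalled in Section 3. We let them be $1$ for $k=0$ and $0$ for $k<0$. The conjugate of $\nu$ is denoted by $\nu'$.

**Theorem B.** *We have*
$$\mathbb D_\nu(u)=\det\Bigl[D_{\nu_i-i+j}\bigl(u+\tfrac{\nu_i-i-j+1}{2}\bigr)\Bigr]_{1\le i,j\le \nu'_1}\qquad\text{for }\mathfrak{sp}_N,$$
$$\mathbb D_\nu(u)=\det\Bigl[C_{\nu'_i-i+j}\bigl(u-\tfrac{\nu'_i-i-j+1}{2}\bigr)\Bigr]_{1\le i,j\le \nu_1}\qquad\text{for }\mathfrak o_N .$$

For $\mathfrak{sp}_N$ and $\nu=(k)$, we recover the centrality and the eigenvalue of $D_k$, and the trace reduces to the symmetrized permanent (Proposition 5.7). Itoh's and Wachi's theorems are inputs to our proof, and we do not reprove them. The passage to general $\nu$ needs a new formula, because the verbatim column analogue already fails to be central for $\mathfrak{sp}_4$ (Section 4.3).

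We prove Theorems A and B in a more general form, in which $\nu$ is replaced by any finite-dimensional module over the degenerate affine Hecke algebra (Theorem 4.1). We also extract a linear basis of $U(\mathfrak g)^G$ from the $\mathbb D_\nu(u)$ (Corollary 4.2).

The closest earlier construction is Nazarov's [N2], which extends that of Molev and Nazarov [MN]. Up to normalization, his elements are the traces $\operatorname{tr}Y_T\mathbf S$, without the factor $\mathbf K$. He described their leading terms by plethysm coefficients. For one row or one column, eigenvalues of such traces at special values of $u$ are found in [MN]. Related traces with the symmetrizers of the Brauer algebra are treated in [IMR] and [MNR].

Okounkov and Olshanski [OO2] defined a basis of $U(\mathfrak g)^G$ by vanishing conditions and expressed it through a special symmetrization map. Our basis has the same leading terms up to sign, but we do not claim the vanishing conditions for it. Thus the question in [N2] of a trace formula for that particular basis is not settled here.

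Several tools are borrowed. The product $\mathbf S$ comes from the reflection equation for the twisted Yangian [Ol]. Inserting a dual solution such as $\mathbf K$ to make traces multiplicative is Sklyanin's method [Sk]; see [NO] for twisted Yangians and [AV] for quantum symmetric pairs. Section 2 rests on Drinfeld's functor [D]. The calculus of Section 5.4 is Itoh's, and our derivation $\partial$ is an infinitesimal form of his change of variables. The new points are the formula in Theorem A and its evaluation for all $\nu$. The evaluation proceeds through the Hecke algebra and a reduction to $\mathfrak{sp}_2$.

## 1. Quantum immanants for the general linear Lie algebras

This section fixes notation and recalls the result with which we shall compare $\mathbb D_\nu(u)$.

**1.1.** A matrix $Z=(Z_{ij})$ over an algebra $\mathcal U$ is identified with $\sum e_{ij}\otimes Z_{ij}$, and $Z_p$ is its copy acting on the $p$th factor of $V^{\otimes k}$. The group $\mathfrak S_k$ permutes the factors, and $P_{pq}$ is the action of the transposition $(p\,q)$. We write $\operatorname{tr}$ for the trace over all factors, and $\operatorname{tr}_q$, $\operatorname{tr}_A$ for partial traces.

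Let $w_T$ be Young's orthonormal basis of the irreducible $\mathfrak S_k$-module $M_\nu$. Then
$$Y_T=\frac{\dim M_\nu}{k!}\sum_{\sigma\in\mathfrak S_k}(\sigma w_T,w_T)\,\sigma .$$
This idempotent is fixed by the anti-involution $\sigma^*=\sigma^{-1}$. The Jucys–Murphy element $\sum_{q<p}(q\,p)$ acts on $w_T$ by $c_p$.

For $E=(E_{ij})\in\operatorname{Mat}_N(U(\mathfrak{gl}_N))$ and $\Lambda\in\mathbb C^N$, put
$$\mathbf E(x)=(E_1+x_1)\cdots(E_k+x_k),\qquad 
\Phi_\nu(\Lambda;u)=\sum_{\mathcal T}\prod_{b\in\nu}\bigl(u+c(b)+\Lambda_{\mathcal T(b)}\bigr).$$

**Theorem 1.1** ([O], [N1]). *The element $\operatorname{tr}Y_T\mathbf E(u+c_1,\dots,u+c_k)$ is central in $U(\mathfrak{gl}_N)$. Its eigenvalue at the highest weight $\Lambda$ is $\Phi_\nu(\Lambda;u)$.*

To obtain this form, apply the automorphism $E_{ij}\mapsto-E_{ji}$ to [N2, Corollary 1.9] and use the tableau formula for shifted Schur functions [OO1].

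**1.2.** The weight of a box in $\Phi_\nu$ depends only on its entry and its content. Hence the Jacobi–Trudi identities hold in the following form [Ma]:
$$\Phi_\nu(\Lambda;u)=\det\bigl[\Phi_{(\nu_i-i+j)}(\Lambda;u-j+1)\bigr]
=\det\bigl[\Phi_{(1^{\nu'_i-i+j})}(\Lambda;u+j-1)\bigr].\tag{1.1}$$

## 2. Traces attached to the degenerate affine Hecke algebra

Here we put the trace in Theorem 1.1 into a form that can be reduced to rows, or to columns.

**2.1.** Let $X(x)$ be a rational function with values in $\operatorname{End}(V^{\otimes k})\otimes\mathcal U$. Write $s_p=(p\ \,p+1)$ and $P=P_{p,p+1}$. We call $X$ *$p$-admissible* if
$$P\,X(x)-X(s_px)\,P=\frac{X(x)-X(s_px)}{x_p-x_{p+1}} .\tag{2.1}$$
Equivalently, $R_pX(x)=X(s_px)R_p$ with $R_p=(x_p-x_{p+1})P-1$. Products of $p$-admissible functions are therefore $p$-admissible. A function involving neither the positions $p,p+1$ nor the variables $x_p,x_{p+1}$ is $p$-admissible, and so is a symmetric scalar function.

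We call $X$ *admissible* if it is $p$-admissible for all $p$ and has the form $X_0(x)/d(x)$. Here $X_0$ is a polynomial, and $d$ is a symmetric scalar polynomial such that $d(u+c_1,\dots,u+c_k)$ is nonzero in $\mathbb C[u]$ for every $c\in\mathbb C^k$. The relation $[E_1,E_2]=[P_{12},E_2]$ shows that $\mathbf E$ is admissible.

For $\theta=\pm1$, the *$\theta$-symmetrizer* is the symmetrizer if $\theta=1$ and the antisymmetrizer if $\theta=-1$. Let $Y$ be a product of $\theta$-symmetrizers on disjoint blocks of consecutive positions. Suppose that, whenever $p$ and $p+1$ lie in one block, the polynomial $X$ is $p$-admissible and $x_{p+1}=x_p+\theta$. Then
$$Y\,X(x)=Y\,X(x)\,Y.\tag{2.2}$$
Indeed, for these $p$ we have $R_p=-(1+\theta P_{p,p+1})$. So $X(x)$ preserves the kernels of these operators, and their sum is $\ker Y$.

**2.2.** The degenerate affine Hecke algebra $H_k$ is generated by $\mathfrak S_k$ and commuting elements $z_1,\dots,z_k$. For polynomials $\varphi$, the relations are
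$$s_p\varphi(z)-\varphi(s_pz)s_p=-\frac{\varphi(z)-\varphi(s_pz)}{z_p-z_{p+1}} .\tag{2.3}$$

Let $M$ be a finite-dimensional $H_k$-module, let $X$ be admissible, and let $u$ be an indeterminate. The element $d(u+z)$ is central and acts invertibly on $M\otimes\mathbb C(u)$. Hence $X(u+z)$ is an operator on $M\otimes V^{\otimes k}$ with coefficients in $\mathcal U\otimes\mathbb C(u)$. We define
$$t_M(X)=\operatorname{tr}_{M\otimes V^{\otimes k}}\bigl(\Pi\,X(u+z)\bigr),\qquad \Pi=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}\sigma\otimes\sigma .$$
This is additive in short exact sequences. It therefore depends only on the class of $M$ in the Grothendieck group.

**Lemma 2.1.** *Let $w\in M$ satisfy $z_pw=c_pw$ for all $p$. Suppose that $aY\mapsto aw$ is an isomorphism $\mathbb C[\mathfrak S_k]Y\to M$, where $Y=Y^*$ is an idempotent. Then, for admissible $X$,*
$$t_M(X)=\operatorname{tr}\,Y X(u+c_1,\dots,u+c_k).$$

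*Proof.* Adding (2.1) and (2.3) gives
$$(s_p+P_{p,p+1})\,X(u+z)=X(u+s_pz)\,(s_p+P_{p,p+1}).$$
Thus $X(u+z)$ preserves $\ker(s_p+P_{p,p+1})=\operatorname{Im}(1-s_pP_{p,p+1})$. The sum of these subspaces is $\ker\Pi$. Consequently $X(u+z)$ acts on the $\mathfrak S_k$-coinvariants of $M\otimes V^{\otimes k}$, with trace $t_M(X)$.

The map $aw\otimes v\mapsto Ya^*v$ identifies the coinvariants with $YV^{\otimes k}$. Hence the map sending $v$ to the class of $w\otimes v$ is surjective with kernel $\ker Y$. It intertwines $X(u+c)$ with the operator on the coinvariants. Finally, the trace of $X(u+c)$ on $V^{\otimes k}/\ker Y$ is $\operatorname{tr}YX(u+c)$. ∎

**2.3.** We apply Lemma 2.1 to two kinds of modules.

The first is $M_\nu$, with $z_p$ acting as the $p$th Jucys–Murphy element. Here we take $w=w_T$ and $Y=Y_T$.

For the second, a *$\theta$-segment* of length $m$ is a one-dimensional $H_m$-module with $s_p=\theta$ and $z_p=a+\theta(p-1)$ for some $a\in\mathbb C$. A *$\theta$-standard module* is an $H_k$-module induced from a tensor product $M_1\otimes\dots\otimes M_r$ of $\theta$-segments. Here $w$ is the canonical generator, and $Y$ is the product of the $\theta$-symmetrizers of the blocks.

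**Theorem 2.2** ([Z], [R]; see [Su] for $H_k$). *For each $\theta=\pm1$, the classes of the $\theta$-standard modules span the Grothendieck group of finite-dimensional $H_k$-modules.*

The two cases are exchanged by the automorphism $s_p\mapsto-s_p$, $z_p\mapsto-z_p$.

For a standard module $M$ as above, Lemma 2.1 gives at once
$$t_M(\mathbf E)=t_{M_1}(\mathbf E)\cdots t_{M_r}(\mathbf E).\tag{2.4}$$
For every $M$, the polynomial $t_M(\mathbf E)$ is $GL_N$-invariant and hence central.

## 3. The cases of one row and one column

We recall the theorems of Itoh and Wachi in a common notation. Put
$$F^\natural=F+\operatorname{diag}(\tfrac\kappa2,\dots,\tfrac\kappa2,[0],-\tfrac\kappa2,\dots,-\tfrac\kappa2),\qquad F^\natural_{ij}(a)=F^\natural_{ij}+a\delta_{ij},$$
where $\kappa/2$ and $-\kappa/2$ each occur $n$ times. Let $Y_k$ be the $\kappa$-symmetrizer on $V^{\otimes k}$, and put
$$D'_k(v)=\operatorname{tr}\,Y_k\,(F_1+v+b_1)\cdots(F_k+v+b_k),$$
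$$(b_1,\dots,b_k)=(\tfrac k2-1,\tfrac k2-2,\dots,-\tfrac k2+1,\,0).$$
This is the symmetrized permanent for $\mathfrak{sp}_N$ and the symmetrized determinant for $\mathfrak o_N$. The products over $p$ below are ordered from left to right.

**3.1.** For $\mathfrak g=\mathfrak{sp}_N$, Itoh's sum of column-permanents is
$$D_k(v)=\sum_{\alpha_1\le\dots\le\alpha_k}\frac1{\alpha!}\sum_{\sigma\in\mathfrak S_k}\ \prod_{p=1}^kF^\natural_{\alpha_{\sigma(p)}\alpha_p}\bigl(v+p-\tfrac{k+1}2\bigr).$$
Here $\alpha!$ is the product of the factorials of the multiplicities in $\alpha$.

**Theorem 3.1** ([I2, Theorems 4.3–4.5]). *We have $D_k(v)=D'_k(v)$. The eigenvalue of this central element at $\lambda$ is $\Phi_{(k)}(\tilde\lambda;v-\frac{k-1}2)$.*

**3.2.** For $\mathfrak g=\mathfrak o_N$, Wachi's sum of column-determinants is
$$C_k(v)=\sum_{\alpha_1<\dots<\alpha_k}\ \sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\prod_{p=1}^kF^\natural_{\alpha_{\sigma(p)}\alpha_p}\bigl(v-p+\tfrac{k+1}2\bigr).$$

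**Theorem 3.2** ([W]; see also [I1] and [I2, Theorems 3.9, 3.10]). *We have $C_k(v)=D'_k(v)$. The eigenvalue of this central element at $\lambda$ is $\Phi_{(1^k)}(\tilde\lambda;v+\frac{k-1}2)$.*

In both theorems, the eigenvalue is read off by applying the column expression to a highest weight vector.

## 4. The case of an arbitrary partition

**4.1.** The general form of our result is the following.

**Theorem 4.1.** *The function $\mathbf F$ is admissible. For every finite-dimensional $H_k$-module $M$, we have $t_M(\mathbf F)\in U(\mathfrak g)^G[u]$. The eigenvalue of $t_M(\mathbf F)$ at the highest weight $\lambda$ of $\mathfrak g$ equals the eigenvalue of $t_M(\mathbf E)$ at the highest weight $\tilde\lambda$ of $\mathfrak{gl}_N$.*

The proof is given in Section 5.

*Proof of Theorems A and B.* By Lemma 2.1, $\mathbb D_\nu(u)=t_{M_\nu}(\mathbf F)$ for every $T$. Theorem A now follows from Theorems 4.1 and 1.1. By (1.1) and Theorems 3.1 and 3.2, the two sides of each identity in Theorem B have the same eigenvalues. Central elements are determined by their eigenvalues, so the two sides are equal. ∎

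**4.2.** Let $\mu$ be a partition with at most $n$ parts. Put $m_i=N-2i+\frac{1+\kappa}2$ for $1\le i\le n$. These are all the numbers of one parity in $\{0,1,\dots,N-1\}$. Replace each $m_i$ in this set by $m_i+2\mu_i$, and write the resulting set as $\{\mu^\sharp_j+N-j\mid 1\le j\le N\}$. This defines a partition $\mu^\sharp$ of $2|\mu|$. For example, $(m)^\sharp=(2m)$ for $\mathfrak{sp}_N$, and $(1^m)^\sharp=(1^{2m})$ for $\mathfrak o_N$.

**Corollary 4.2.** *For any choice of numbers $u_\mu\in\mathbb C$, the elements $\mathbb D_{\mu^\sharp}(u_\mu)$ form a linear basis of $U(\mathfrak g)^G$. The leading term of the eigenvalue of $\mathbb D_{\mu^\sharp}(u_\mu)$ is the Schur polynomial $\pm s_\mu(\lambda_1^2,\dots,\lambda_n^2)$.*

*Proof.* By Theorem A, the component of degree $2|\mu|$ of the eigenvalue is
$$s_{\mu^\sharp}(\lambda_1,\dots,\lambda_n,[0],-\lambda_n,\dots,-\lambda_1).$$
In the alternant formula for this polynomial, add and subtract the columns belonging to $\lambda_j$ and $-\lambda_j$. The alternant splits into two blocks, according to the parity of the exponents. One block is independent of $\mu$. The other, divided by its value for $\mu=\emptyset$, is $s_\mu(\lambda_1^2,\dots,\lambda_n^2)$.

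The Harish-Chandra isomorphism identifies $U(\mathfrak g)^G$ with the symmetric polynomials in the $(\lambda_i+\rho_i)^2$, where $\rho$ is the half-sum of the positive roots. The assertion follows. ∎

**4.3.** *Remarks.* (1) For a row in the symplectic case, or a column in the orthogonal case, we have $Y_TQ_{pq}=0$. The factor $\mathbf K$ then contributes only a scalar, which is why it does not appear in those cases.

(2) For $\mathfrak{sp}_4$ and $\nu=(1^4)$, the verbatim analogue of the column formulas in Section 3 is the column-determinant of $F+v+\operatorname{diag}(2,1,-1,-2)$. Direct expansion shows that it acts on the first basis vector of $\mathbb C^4$ by $v^4-10v^2+9$, and on the last by $v^4-10v^2+1$. So it is not central.

(3) Theorem 4.1 also applies to the $H_k$-modules attached to skew diagrams.

## 5. Proof of the main theorem

We first show that $\mathbf F$ is admissible and satisfies the analogue of (2.4). This reduces Theorem 4.1 to segments. We then settle $\mathfrak{sp}_2$, and deduce from that case an identity valid for every $\mathfrak g$.

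Write $P=P_{12}$ and $Q=Q_{12}=Q_{21}$. We use the following standard relations:
$$PQ=QP=-\kappa Q,\qquad Q_{1r}Q_{2r}=Q_{1r}P=PQ_{2r}\quad(r\neq1,2),$$
$$QF_1=-QF_2,\qquad F_1Q=-F_2Q,\qquad [F_1,F_2]=[P-Q,F_2].\tag{5.1}$$

**5.1.** The first lemma consists of the Yang–Baxter and reflection equations [Ol], written in our notation.

**Lemma 5.1.** *For $r\ne p,p+1$, the following functions are $p$-admissible:*
$$L_{pr}L_{p+1,r},\qquad K_{p+1,r}K_{pr},\qquad K_{p,p+1},\qquad S_pL_{p,p+1}S_{p+1}.$$

*Proof.* Take $p=1$ and put $X^s=X(s_1x)$. We must compare $(PXP-X^s)P$ with $(X-X^s)/(x_1-x_2)$. For the first three functions, (5.1) shows that both expressions are equal to $Q_{2r}-Q_{1r}$, $Q_{1r}-Q_{2r}$ and $0$, respectively.

For the last function put $y=x_1+x_2$. Since $F_2QF_1=F_1QF_2$, we have
$$PXP-X^s=-(y-\kappa)[Q,F_2]-y[F_1,F_2]=-y[P,F_2]+\kappa[Q,F_2].$$
Multiplying by $P$ on the right gives $y(F_2-F_1)+QF_2-F_1Q$. This is also $(X-X^s)/(x_1-x_2)$. ∎

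**Proposition 5.2.** *The functions $\mathbf S$, $\mathbf K$ and $\mathbf F$ are admissible, and $t_M(\mathbf F)$ is $G$-invariant.*

*Proof.* Fix $p$. By moving commuting factors, we can rewrite the $p$th and $(p+1)$st groups of $\mathbf S$ together as
$$(L_{1p}L_{1,p+1})\cdots(L_{p-1,p}L_{p-1,p+1})\cdot S_pL_{p,p+1}S_{p+1}.$$
The corresponding part of $\mathbf K$ is
$$K_{p,p+1}\,(K_{p-1,p+1}K_{p-1,p})\cdots(K_{1,p+1}K_{1p}).$$
In the groups with index $r>p+1$, the positions $p$ and $p+1$ occur only in $L_{pr}L_{p+1,r}$ or in $K_{p+1,r}K_{pr}$. In the groups with $r<p$ they do not occur. So Lemma 5.1 applies. The function $\gamma$ is symmetric, and its denominator satisfies the condition of Section 2.1.

The adjoint action of an element of $G$ on the entries of $F$ amounts to conjugating $F$ by an element of $G$. The diagonal action of $G$ on $V^{\otimes k}$ commutes with all $P_{pq}$ and $Q_{pq}$. Hence the trace is invariant. ∎

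**5.2.** The next lemma explains the role of $\mathbf K$.

**Lemma 5.3.** *If $Z$ acts trivially on the $r$th tensor factor, then*
$$\operatorname{tr}_q(K_{qr}ZL_{qr})=\bigl((x_q+x_r)^2-1\bigr)\operatorname{tr}_qZ .$$

*Proof.* By linearity we may assume that $Z$ is a matrix unit in position $q$, multiplied by an operator on the positions other than $q$ and $r$. Then $\operatorname{tr}_q(Q_{qr}Z)=\operatorname{tr}_q(ZQ_{qr})$ and $Q_{qr}ZQ_{qr}=(\operatorname{tr}_qZ)Q_{qr}$. Also $\operatorname{tr}_qQ_{qr}=1$. Expanding the left-hand side gives the result. ∎

**Proposition 5.4.** *If $M$ is induced from $\theta$-segments $M_1,\dots,M_m$, then*
$$t_M(\mathbf F)=t_{M_1}(\mathbf F)\cdots t_{M_m}(\mathbf F).$$

*Proof.* Let $B=\{a+1,\dots,k\}$ be the last block, and let $A=\{1,\dots,a\}$. By Lemma 2.1, $t_M(\mathbf F)=\operatorname{tr}Y_AY_B\mathbf F(x)$ with $x=u+c$. Here $Y_A$ and $Y_B$ are the parts of $Y$ on $A$ and $B$.

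Moving commuting factors, we get
$$\mathbf K=\mathbf K_BK_{AB}\mathbf K_A,\qquad \mathbf S=\mathbf S_AL_{AB}\mathbf S_B,$$
where $\mathbf K_A,\mathbf S_A,\mathbf K_B,\mathbf S_B$ are the same products formed on $A$ and on $B$, and
$$K_{AB}=(K_{ak}\cdots K_{1k})\cdots(K_{a,a+1}\cdots K_{1,a+1}),$$
$$L_{AB}=(L_{1,a+1}\cdots L_{a,a+1})\cdots(L_{1k}\cdots L_{ak}).$$
Put $Z=\mathbf K_A\mathbf S_A$. The three functions $K_{AB}$, $Z$ and $L_{AB}$ are $p$-admissible for $p<a$. So each satisfies (2.2) with $Y=Y_A$. Since $Y_A$ can be moved cyclically under $\operatorname{tr}_A$, we obtain
$$\operatorname{tr}_A(Y_AK_{AB}ZL_{AB})=\operatorname{tr}_A(K_{AB}Y_AZL_{AB}Y_A)=\operatorname{tr}_A(K_{AB}\,Y_AZ\,L_{AB}).$$

If $Z'$ acts trivially on position $r\in B$, then Lemma 5.3, used for $q=1,\dots,a$ in turn, gives
$$\operatorname{tr}_A(K_{ar}\cdots K_{1r}Z'L_{1r}\cdots L_{ar})=\prod_{q\in A}\bigl((x_q+x_r)^2-1\bigr)\operatorname{tr}_AZ'.$$
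Apply this for $r=k,k-1,\dots,a+1$. The result is
$$\operatorname{tr}(Y_AY_B\mathbf K\mathbf S)=\prod_{q\in A,\,r\in B}\bigl((x_q+x_r)^2-1\bigr)\cdot\operatorname{tr}(Y_A\mathbf K_A\mathbf S_A)\,\operatorname{tr}(Y_B\mathbf K_B\mathbf S_B).$$
The scalar factor cancels the factors of $\gamma$ that join $A$ to $B$. Induction on $m$ finishes the proof. ∎

Combining Theorem 2.2, (2.4) and Proposition 5.4, we obtain the following reduction.

$(*)$ *For a given $\mathfrak g$, the eigenvalue assertion of Theorem 4.1 holds for all $M$ once it holds for all $\theta$-segments, for one sign $\theta$.*

The starting point $a$ of a segment only shifts $u$, so we may take $a=0$.

**5.3.** For $\mathfrak{sp}_2$ we use columns, since only two of them contribute. Put $\Omega=\frac12\sum_{i,j}F_{ij}F_{ji}\in U(\mathfrak{sp}_2)$. Its eigenvalue is $\lambda_1(\lambda_1+2)$.

**Proposition 5.5.** *The eigenvalue assertion of Theorem 4.1 holds for $\mathfrak{sp}_2$.*

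*Proof.* Use $(*)$ with $\theta=-1$. For length at least $3$, the antisymmetrizer vanishes and both sides are zero. For length $1$, both sides equal $2u$.

For length $2$, we have $x=(u,u-1)$, and the antisymmetrizer is $Q/2$. With $y=2u-1$,
$$\gamma=\frac1{y(y-2)},\qquad QK_{12}=(y-2)Q,$$
$$\operatorname{tr}(QS_1S_2)=\tfrac12y(y-2)-2\Omega,\qquad \operatorname{tr}(QS_1QS_2)=y(y-2).$$
Therefore $t_M(\mathbf F)=y^2/4-1-\Omega$. Its eigenvalue is
$$(u-\tfrac12)^2-(\lambda_1+1)^2=(u+\tilde\lambda_1)(u-1+\tilde\lambda_2)=\Phi_{(1,1)}(\tilde\lambda;u).\qquad∎$$

**5.4.** We return to general $\mathfrak g$ and consider $\kappa$-segments. Write $u=\kappa w$, so that
$$x_p=\kappa(w+p-1).$$

Let $\mathcal S$ be the algebra generated by $e_1,\dots,e_N,f_1,\dots,f_N$. These generators commute for $\mathfrak{sp}_N$ and anticommute for $\mathfrak o_N$. For $X\in\operatorname{End}(V^{\otimes k})\otimes U(\mathfrak g)$, define
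$$[X]=\sum_{i,j}e_{i_1}f_{j_1}\cdots e_{i_k}f_{j_k}\,X_{i_1\dots i_k,\,j_1\dots j_k}\in\mathcal S\otimes U(\mathfrak g).$$
Then $[X]=[P_{pq}X]\kappa=[XP_{pq}]\kappa$.

On the part of $\mathcal S$ of bidegree $(k,k)$ in $(e,f)$, define a linear form by
$$\langle e_{i_1}f_{j_1}\cdots e_{i_k}f_{j_k}\rangle=(Y_k)_{j_1\dots j_k,\,i_1\dots i_k}.$$
Extending it $U(\mathfrak g)$-linearly, we have $\langle[X]\rangle=\operatorname{tr}Y_kX$.

Let $\partial$ be the even $U(\mathfrak g)$-linear derivation with $\partial e_i=0$ and $\partial f_j=\varepsilon_je_{j'}$. We claim that
$$\langle\partial\varphi\rangle=0\qquad\text{for $\varphi$ of bidegree }(k-1,k+1).\tag{5.2}$$
On a monomial, $k!\langle\cdot\rangle$ is Wick's sum over pairings, taken with signs in the anticommuting case. The values on pairs are $\langle e_if_j\rangle=\delta_{ij}$ and $\langle f_je_i\rangle=\kappa\delta_{ij}$, and zero on the other pairs. By the Leibniz rule, it is enough to check (5.2) on products of two generators. The only case to consider is
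$$\langle\partial(f_jf_l)\rangle=\delta_{lj'}(\varepsilon_j+\kappa\varepsilon_{j'})=0 .$$

Now put
$$\tau=\kappa\sum_i e_if_i,\quad \Xi=\sum_{i,j}e_if_jF_{ij},\quad \Theta=\sum_{i,j}\varepsilon_je_ie_{j'}F_{ij},\quad \Theta^*=\sum_{i,j}\varepsilon_if_if_jF_{i'j}.$$
The element $\tau$ is central, and the following relations hold for every $\mathfrak g$:
$$[\Xi,\Theta]=2\tau\Theta,\qquad[\Xi,\Theta^*]=-2\tau\Theta^*,\qquad[\Theta,\Theta^*]=-4\tau\Xi,\tag{5.3}$$
$$\partial\tau=\partial\Theta=0,\qquad\partial\Xi=\Theta,\qquad\partial\Theta^*=2\Xi.\tag{5.4}$$

The relations (5.4) follow from $F_{j'i'}=-\varepsilon_i\varepsilon_jF_{ij}$ and $\sum_i\varepsilon_ie_ie_{i'}=0$.

To check (5.3), let $A$ be a matrix with even entries in $\mathcal S$, and put $F(A)=\sum A_{ij}F_{ij}$ and $(A^t)_{ij}=\varepsilon_i\varepsilon_jA_{j'i'}$. Then $F(A^t)=-F(A)$ and $[F(A),F(B)]=F([A-A^t,B])$. The elements $\Xi,\Theta,\Theta^*$ correspond to the matrices
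$$A=(e_if_j),\qquad B=(\varepsilon_je_ie_{j'})=-B^t,\qquad B^*=(\varepsilon_{i'}f_{i'}f_j).$$
Their products are
$$AB=BA^t=\tau B,\qquad B^*A=A^tB^*=\tau B^*,\qquad BB^*=-\tau A,\qquad B^*B=-\tau A^t,$$
and $BA=A^tB=AB^*=B^*A^t=0$. This gives (5.3).

**Lemma 5.6.** *Define $\xi_0=1$ and*
$$\xi_k=\xi_{k-1}\bigl(\Xi+(w+k-\tfrac32)\tau\bigr)+\frac{(\partial\xi_{k-1})\,\Theta^*}{2w+k-1}.\tag{5.5}$$
*Then*
$$\operatorname{tr}Y_k\mathbf F(x)=\frac{2w+k-1}{2w-1}\,\langle\xi_k\rangle .$$

*Proof.* Put $\bar{\mathbf S}_k=\mathbf S(x_1,\dots,x_k)/\prod_{p<q}(x_p+x_q)$. We first show that $[\bar{\mathbf S}_k]=\xi_k$.

For $q<m<k$, (5.1) gives $Y_{k-1}Q_{qk}Q_{mk}=\kappa Y_{k-1}Q_{mk}$. Also $x_m+x_k=x_1+x_k+\kappa(m-1)$. Multiplying in the factors one at a time, we obtain, as in [MN],
$$Y_{k-1}\Bigl(1+\frac{Q_{1k}}{x_1+x_k}\Bigr)\cdots\Bigl(1+\frac{Q_{k-1,k}}{x_{k-1}+x_k}\Bigr)=Y_{k-1}\Bigl(1+\frac{Q_{1k}+\dots+Q_{k-1,k}}{x_1+x_k}\Bigr).$$
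By (2.2), $Y_{k-1}\bar{\mathbf S}_{k-1}=Y_{k-1}\bar{\mathbf S}_{k-1}Y_{k-1}$. Hence
$$[\bar{\mathbf S}_k]=[\bar{\mathbf S}_{k-1}]\bigl(\Xi+(w+k-\tfrac32)\tau\bigr)+\frac{\kappa}{2w+k-1}\sum_{q<k}[\bar{\mathbf S}_{k-1}Q_{qk}S_k].$$

Let $X$ act on the first $k-1$ factors. The entry of $XQ_{qk}S_k$ in row $(i_1,\dots,i_{k-1},b)$ and column $(j_1,\dots,j_{k-1},l)$ is
$$\varepsilon_{b'}\varepsilon_{j_q}\,X_{i_1\dots i_{k-1},\ j_1\dots b'\dots j_{k-1}}\,(S_k)_{j_q'\,l},$$
where $b'$ stands in place $q$. In the corresponding monomial, interchange $f_{j_q}$ and $e_b$. This produces a factor $\kappa$ and puts $\varepsilon_{b'}e_b=\partial f_{b'}$ in place $q$. The scalar part of $S_k$ contributes nothing, because $\sum_j\varepsilon_jf_jf_{j'}=0$. Therefore
$$\sum_{q<k}[XQ_{qk}S_k]=\kappa\,(\partial[X])\,\Theta^*.$$
This proves that $[\bar{\mathbf S}_k]$ satisfies (5.5).

Finally, $Y_kQ_{pq}=0$ by (5.1). So $\operatorname{tr}Y_k\mathbf F$ equals $\langle\xi_k\rangle$ multiplied by
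$$\gamma(x)\prod_{p<q}(x_p+x_q)^2=\prod_{q=1}^k\frac{2w+q-1}{2w+q-2}=\frac{2w+k-1}{2w-1}.\qquad∎$$

**5.5.** The formulas (5.3)–(5.5) involve neither $N$ nor $\kappa$. This lets us transfer an identity from $\mathfrak{sp}_2$ to every $\mathfrak g$.

**Proposition 5.7.** *For $x_p=u+\kappa(p-1)$, we have*
$$\operatorname{tr}Y_k\mathbf F(x)=D'_k\bigl(u+\kappa\tfrac{k-1}2\bigr).$$

*Proof.* Let $\mathcal A$ be the abstract $\mathbb C(w)$-algebra generated by a central element $\tau$ and by $\Xi,\Theta,\Theta^*$, with the relations (5.3). The formulas (5.4) respect these relations and define a derivation $\partial$ of $\mathcal A$. Give every generator degree $1$, and give $\tau,\Xi,\Theta,\Theta^*$ the weights $0,0,1,-1$. For each $\mathfrak g$ there is a homomorphism $\pi_{\mathfrak g}:\mathcal A\to\mathcal S\otimes U(\mathfrak g)\otimes\mathbb C(w)$ commuting with $\partial$.

Define $\xi_k\in\mathcal A$ by (5.5), and put
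$$\Delta=\frac{2w+k-1}{2w-1}\,\xi_k-\prod_{p=1}^k\bigl(\Xi+(w+\tfrac{k-1}2+b_p)\tau\bigr).$$
It has degree $k$ and weight $0$. The multiset of the $b_p$ is invariant under change of sign. So, by Lemma 5.6, the difference of the two sides of the proposition is $\langle\pi_{\mathfrak g}\Delta\rangle$.

The element
$$\Gamma=\Xi^2-\tfrac12(\Theta\Theta^*+\Theta^*\Theta)$$
is central in $\mathcal A$, and $\partial\Gamma=0$. We have
$$\Theta^*\Theta=\Xi^2+2\tau\Xi-\Gamma,\qquad\Theta^*\Xi=(\Xi+2\tau)\Theta^*.$$
By (5.3), the weight zero part of $\mathcal A$ is spanned by the monomials $\tau^a\Xi^c\Theta^{*m}\Theta^m$. The last two relations then show that it is spanned by the monomials $\tau^a\Gamma^b\Xi^c$.

For $c\ge1$,
$$\partial(\Theta^*\Xi^{c-1})=2\Xi^c+\sum_{j=0}^{c-2}(\Xi+2\tau)^j\,(\Xi^2+2\tau\Xi-\Gamma)\,\Xi^{c-2-j}.$$
This is $(c+1)\Xi^c$ plus terms of lower degree in $\Xi$, with coefficients in $\mathbb C[\tau,\Gamma]$. By induction on $c$, we can therefore write
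$$\Delta=\sum_b\beta_b\,\tau^{k-2b}\Gamma^b+\partial\varphi,\qquad\beta_b\in\mathbb C(w),$$
where $\varphi\in\mathcal A$ has degree $k$ and weight $-1$. The element $\pi_{\mathfrak g}\varphi$ has bidegree $(k-1,k+1)$, so $\langle\pi_{\mathfrak g}\partial\varphi\rangle=0$ by (5.2). It remains to prove that every $\beta_b$ is zero.

Take $\mathfrak g=\mathfrak{sp}_2$. In this case
$$\Xi=(e_1f_1-e_2f_2)F_{11}+e_1f_2F_{12}+e_2f_1F_{21},$$
$$\Theta=2e_1e_2F_{11}-e_1^2F_{12}+e_2^2F_{21},\qquad \Theta^*=-2f_1f_2F_{11}-f_2^2F_{12}+f_1^2F_{21}.$$
Substitution gives $\pi_{\mathfrak{sp}_2}\Gamma=\tau^2\Omega$. Since $\langle\tau^k\rangle=\operatorname{tr}Y_k=k+1$, we get
$$\langle\pi_{\mathfrak{sp}_2}\Delta\rangle=(k+1)\sum_b\beta_b\,\Omega^b .$$
By Proposition 5.5, Theorem 1.1 and Theorem 3.1, the two sides of the proposition for $\mathfrak{sp}_2$ both have the eigenvalue $\Phi_{(k)}(\tilde\lambda;u)$. Hence $\langle\pi_{\mathfrak{sp}_2}\Delta\rangle=0$. The powers of $\Omega$ are linearly independent, so all $\beta_b$ vanish. ∎

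**5.6.** *Proof of Theorem 4.1.* Admissibility and invariance are Proposition 5.2.

Let $M$ be the $\kappa$-segment of length $k$ starting at $0$. By Lemma 2.1 and Proposition 5.7,
$$t_M(\mathbf F)=D'_k\bigl(u+\kappa\tfrac{k-1}2\bigr).$$
By Theorems 3.1 and 3.2, its eigenvalue is $\Phi_{(k)}(\tilde\lambda;u)$ for $\mathfrak{sp}_N$, and $\Phi_{(1^k)}(\tilde\lambda;u)$ for $\mathfrak o_N$. By Theorem 1.1, this is the eigenvalue of $t_M(\mathbf E)$ at $\tilde\lambda$. The reduction $(*)$ extends the equality to every $M$.

Finally, $t_M(\mathbf E)$ is a polynomial in $u$, and the Harish-Chandra homomorphism is injective on $U(\mathfrak g)^G$. Hence $t_M(\mathbf F)$ is also a polynomial in $u$. ∎
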